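\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\nn}{\nonumber}

\begin{document}

\title{An Exact Kepler Law for Solar Sails in General Relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the relation between the period and the radius of a solar sail's circular orbit without expanding in the gravitational field or in the speed. It holds in the equatorial plane of a stationary axisymmetric spacetime, for an extended, limb-darkened, rotating source, and for a partially absorbing sail tilted to cancel the Poynting-Robertson drag. For the previously studied 70-day orbit at $0.05$ AU, spacetime curvature lengthens the period by $174$ s rather than $0.6$ s. Under explicit conditions on the illumination, we prove that bounded orbits become circular. For a point source in the Schwarzschild geometry, the damping rate $\lambda$ obeys the exact identity $GM=4\pi^2r^3/T^2+c\lambda r^2$, which contains neither the luminosity nor any property of the sail. We also show that the angular momentum of sunlight imitates frame dragging, and exceeds it more than sixfold for the sail considered.
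\end{abstract}

\maketitle

Spacecraft tracking supplies some of the sharpest tests of gravity \cite{cassini}, provided that the forces exerted by radiation are modeled as carefully as gravity itself. The Pioneer anomaly, which was eventually traced to thermal recoil \cite{pioneer}, is a well-known reminder of this. The requirement is most severe for a solar sail \cite{book}, since solar radiation pressure (SRP) can cancel nearly all of its weight.

For a sail facing a point-like sun of mass $M$ and luminosity $L_s$, Newtonian mechanics gives Kepler's third law in the form
\be\label{newton}
T^2=\frac{4\pi^2r^3}{G\tilde M},\quad \tilde M=M-\frac{\kappa}{G},\quad \kappa=\frac{\eta L_s}{2\pi c\sigma}.
\ee
Here $\sigma$ is the mass per area, and $\rho=2\eta-1$ is the reflected fraction of the light. Kezerashvili and V\'azquez-Poritz \cite{KV} observed that a small $\tilde M$ magnifies the deviations from this law. They found that spacetime curvature multiplies $T^2$ by approximately $1+\kappa/c^2r$, and they estimated the effects of frame dragging, oblateness, electric charge and a cosmological constant. Their extension to non-circular and displaced orbits \cite{KVbound} uses the same prescribed inverse-square force.

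Several other ingredients have been studied separately. The finite solar disk and the instability that it causes are known for Newtonian sails \cite{MB,M26}. So is the tilt that cancels the Poynting-Robertson drag \cite{robertson} of a point source \cite{KVdrag}. Relativistic sail forces and Doppler damping have been treated in flat spacetime \cite{fuzfa,damping}. In curved spacetime there are results for prescribed forces \cite{OZ} and for isotropically scattering particles near a luminous star \cite{AEL,ML,BJS,AK}. Such particles cannot steer, and the drag removes their orbital angular momentum.

The aim of this Letter is to obtain the exact law for a sail directly from the stress tensor of the light. We first derive the force and the general period relation, and then show that the curvature correction of Refs.~\cite{KV,KVbound} is too small by a factor of about $\kappa/G\tilde M$. Next we prove that bounded orbits circularize, and use the damping to eliminate the luminosity from Kepler's law. Finally, we treat the rotation of the sun and the remaining effects. Throughout, the sail is a small flat test body with ideal attitude control, the sun is steady, and the light does not affect the geometry. We set $G=c=1$ except where these constants are displayed.

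We use the optical model of Refs.~\cite{KV,KVdrag}. A fraction $0<\rho\le1$ of the light, independent of frequency and angle, is reflected specularly. The rest is absorbed and re-emitted with no net momentum in the frame of the sail. Let $u$ be the 4-velocity and $n$ the unit normal pointing away from the sun. Write the stress tensor of the light as $S^{\mu\nu}=\int k^\mu k^\nu$, where the integral is over photon momenta with a positive measure. Photons arrive at a rate proportional to $k\cdot n$. Each reflected photon delivers the momentum $2(k\cdot n)n$, and each absorbed one delivers the part of $k$ orthogonal to $u$. If all of the light strikes the front face, the 4-acceleration is therefore given by
\bea\label{force}
\sigma a^\mu&=&(1-\rho)(\delta^\mu_\nu+u^\mu u_\nu)S^{\nu\alpha}n_\alpha\nn\\
&&+\,2\rho\,(S_{\alpha\beta}n^\alpha n^\beta)\,n^\mu .
\eea

Let the metric be
\be\label{metric}
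ds^2=-N^2dt^2+B^2dr^2+X^2(d\phi-\omega dt)^2+g_{\theta\theta}d\theta^2 .
\ee
We take the metric and the radiation field to be smooth in position, stationary, axisymmetric and symmetric about the equatorial plane, in which the sail moves. They are otherwise arbitrary. In terms of the unit vectors $e_t=(\partial_t+\omega\partial_\phi)/N$, $e_r=\partial_r/B$ and $e_\phi=\partial_\phi/X$, we write
\bea
e_0&=&\cosh\chi\,e_t+\sinh\chi\,e_r,\quad u=\gamma e_0+we_\phi,\nn\\
e_1&=&\sinh\chi\,e_t+\cosh\chi\,e_r,\quad e_2=we_0+\gamma e_\phi,
\eea
where $\gamma=\sqrt{1+w^2}$. Thus $\chi$ is the radial rapidity, and $e_1$ and $e_2$ are the outward and forward directions in the frame of the sail. The angular momentum and energy per unit mass are
\be\label{EL}
L=Xw,\qquad E=N\gamma\cosh\chi+\omega L .
\ee

For each ray, let $k_0=-k\cdot e_0$, $k_1=k\cdot e_1$ and $k_2=k\cdot e_2$. We assume that $k_1>0$, and set $x=-k_2/k_1$ and $Y=k_0/k_1\ge1$. With $\langle\cdot\rangle$ denoting the average with weight $k_1^2$, we define
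\be
P=\int k_1^2,\quad s=\langle x\rangle,\quad p=\langle x^2\rangle,\quad y=\langle Y\rangle .
\ee
Here $P$ is the radial pressure and $s$ is the mean aberration.

Now tilt the sail so that $n=(e_1+\xi e_2)/\sqrt{1+\xi^2}$, and let $Z=1-2s\xi+p\xi^2$. Then
\be
S(n,n)=\frac{PZ}{1+\xi^2},\qquad S(e_2,n)=\frac{P(p\xi-s)}{\sqrt{1+\xi^2}} .
\ee
Since $dL/d\tau=X\gamma\,a\cdot e_2$, where $\tau$ is the proper time, Eq.~(\ref{force}) shows that $L$ is conserved precisely when
\be\label{trim}
\Phi\equiv(1-\rho)(p\xi-s)(1+\xi^2)+2\rho\,\xi Z=0 .
\ee
We call a sail held at this tilt {\it trimmed}. A sail in uniform circular motion is necessarily trimmed. For a point source, (\ref{trim}) reduces to the condition found in Ref.~\cite{KVdrag}. The acceleration of a trimmed sail points along $e_1$, and contracting (\ref{force}) with $n$ gives its magnitude,
\be\label{accel}
a=\frac{2\eta P}{\sigma}\,h,\qquad h=\frac{Z}{\sqrt{1+\xi^2}} .
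\ee

For a perfect mirror, $\xi=0$ and $h=1$, and we call a state {\it admissible} if $P>0$ and all rays have $k_1>0$. For $\rho<1$ we require in addition that
\be\label{adm}
|x|\le1\ \mbox{for all rays},\qquad |s|\le\rho^2/10 .
\ee
These conditions are mild: in the example below, $|x|<0.1$ and $|s|\approx3\times10^{-5}$. They imply that, for $|\xi|\le1$,
\bea\label{slope}
\partial_\xi\Phi&=&3(1+\rho)p\xi^2-2(1+3\rho)s\xi+2\rho+(1-\rho)p\nn\\
&\ge&2\rho-8|s|\ \ge\ \rho .
\eea
Since $\Phi(0)=-(1-\rho)s$, the cubic (\ref{trim}) has exactly one root in this range, which is the one we use. It satisfies
\be\label{xibound}
|\xi|\le(1-\rho)|s|/\rho\le1/40 .
\ee
In particular $k\cdot n\propto k_1(1-x\xi)>0$, as (\ref{force}) requires. Expanding at fixed $p$ gives $\xi=\epsilon s+O(s^3)$ and
\bea\label{C}
&&h=1-Cs^2+O(s^4),\nn\\
&&C=2\epsilon+\Big(\frac12-p\Big)\epsilon^2,\quad \epsilon=\frac{1-\rho}{2\rho+(1-\rho)p}.
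\eea

On a circular orbit with angular velocity $\Omega=d\phi/dt$, we have $\chi=0$ and $u=(\partial_t+\Omega\partial_\phi)/\sqrt\Psi$, where
\be
\Psi=N^2-X^2(\Omega-\omega)^2,\qquad w=\frac{X(\Omega-\omega)}{\sqrt\Psi}.
\ee
Because $u$ is a normalized Killing vector, its acceleration is $a_\mu=\frac12\partial_\mu\ln\Psi$, with the derivative taken at fixed $\Omega$. Comparison with (\ref{accel}) gives the general form of Kepler's third law for a sail,
\be\label{law}
\frac{\partial_r\Psi}{2\Psi}=\frac{2\eta BP}{\sigma}\,h,\qquad T=\frac{2\pi}{|\Omega|}.
\ee
For a trimmed sail in an admissible state, this condition is necessary and sufficient for a circular orbit. Note that $P=S(e_r,e_r)$ does not depend on $\Omega$. For a mirror, (\ref{law}) is thus a quadratic equation for $\Omega$, whatever the metric and the radiation field.

We first apply this to the Schwarzschild geometry, for which $N^2=B^{-2}=f=1-2M/r$, $X=r$ and $\omega=0$. The sun is a sphere with arbitrary limb darkening, and $L_s$ is its luminosity at infinity. A ray with impact parameter $b$ crosses the radius $r$ with direction cosine
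\be
\mu=\sqrt{1-fb^2/r^2}.
\ee
Each range of $b$ carries the same Killing energy per unit $t$ through every sphere. A static observer measures both the photon energies and their arrival rate to be larger by $f^{-1/2}$, so the local flux is $L_s/4\pi r^2f$, as is familiar from Ref.~\cite{AEL}. The contributions of a ray to the pressure and to the energy density are its flux multiplied by $\mu$ and by $1/\mu$, respectively.

Let a bar denote the luminosity-weighted average over rays, and let $z=\overline{\mu^{-1}}/\bar\mu$. Since $S$ is traceless, each transverse pressure equals $(z-1)P/2$. Using $k_2=\gamma\,k\cdot e_\phi-wk_0$, we find at $\chi=0$ that
\bea\label{moments}
&&P=\frac{L_s\bar\mu}{4\pi r^2f},\qquad y=\frac1{\bar\mu},\nn\\
&&s=yw,\qquad p=\frac{\gamma^2}{2}(z-1)+zw^2 .
\eea
Equation (\ref{law}) now reads
\be\label{balance}
M-r^3\Omega^2=K\Big(1-\frac{r^2\Omega^2}{f}\Big),\qquad K\equiv\frac{\kappa\,\bar\mu\,h}{\sqrt f},
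\ee
and hence
\be\label{period}
T^2=\frac{4\pi^2r^3}{GM-K}\Big[1-\frac{K}{c^2r-2GM}\Big].
\ee
This is exact. For a mirror it gives $T$ explicitly. For $\rho<1$, where $h$ depends on the speed, it gives explicitly the value of $\kappa$ needed for a chosen radius and period.

To isolate the curvature correction, let $K_0$ be $\kappa$ times the average of $\sqrt{1-b^2/r^2}$. This is the Newtonian strength of the SRP for a finite disk \cite{MB}. Let $M_0=M-K_0/G$. Since $\bar\mu/\sqrt f$ is the average of $\sqrt{f^{-1}-b^2/r^2}$, and $w^2\approx M_0/r$, we have $K\approx K_0(1+zM/r-Cy^2M_0/r)$. To order $1/c^2$, therefore,
\be\label{pn}
T^2\approx\frac{4\pi^2r^3}{GM_0}\Big[1+\frac{K_0}{c^2r}\Big(\frac{zM}{M_0}-1-Cy^2\Big)\Big].
\ee
For a point source, meaning purely radial rays, this becomes
\be\label{pnpoint}
T^2\approx\frac{4\pi^2r^3}{G\tilde M}\Big[1+\frac{\kappa}{c^2r}\Big(\frac{\kappa}{G\tilde M}-C\Big)\Big].
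\ee

The factor in parentheses in (\ref{pnpoint}) is absent from Refs.~\cite{KV,KVbound}, for two reasons. First, their prescription $a^r=\kappa/r^2$ amounts to setting $K=\kappa$, which omits the factor $f^{-1/2}$. This factor is close to unity, but it enters the small difference $GM-K$. Second, they identify the constant in the first integral of the radial equation with $E$. On a circular orbit this gives $E^2=f(1+L^2/r^2)+2\kappa/r$, and thus $u\cdot u=-1-2\kappa/rf$. With a normalized 4-velocity, their force would give $1-\kappa/c^2r$, as (\ref{period}) shows. That the SRP changes $E$ was noted by the same authors in their work on escape trajectories \cite{KVescape}.

As an example, we take the sail of Ref.~\cite{KV},
\be\label{values}
r=7.48\times10^9\ \mbox{m},\quad\eta=0.85,\quad M/\tilde M=293.8,
\ee
with $GM=1.327\times10^{20}$ m$^3$/s$^2$. The last value in (\ref{values}) makes the period (\ref{newton}) equal to $70$ days and corresponds to $\sigma\approx1.31\times10^{-3}$ kg/m$^2$. Then $C\approx0.45$, and (\ref{pnpoint}) gives an increase in the period of $174$ s, about $290$ times the earlier value.

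For the solar disk, we take the apparent radius $R=6.96\times10^8$ m and the Eddington intensity profile $I\propto2+3\nu$, where $\nu=\sqrt{1-b^2/R^2}$. Averaging with the weight $I\nu\,d\nu$ gives $\overline{b^2}=9R^2/20$ and $\overline{b^4}=59R^4/210$, so that $\bar\mu\approx0.998049$ and $z\approx1.003914$. The Newtonian period of the same sail is then $55.8$ days, and (\ref{pn}) increases it by $88$ s.

We turn next to non-circular motion, returning to the general metric (\ref{metric}). For a trimmed sail $L$ is constant, so $\gamma$ and $V\equiv N\gamma$ are functions of $r$, and $a=a(r,\chi)$. Let dots and primes denote derivatives with respect to $\tau$ and $r$. We have $\dot E=-a_t=Na\sinh\chi$, and differentiating (\ref{EL}) gives
\bea\label{eom}
\dot r&=&\frac{\gamma}{B}\sinh\chi,\nn\\
V\dot\chi&=&Na-\frac{\gamma}{B}\big(V'\cosh\chi+\omega'L\big),
\eea
where the second equation extends to $\chi=0$ by continuity. Define $U(r)$ and $H(r,\chi)$ by
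\bea\label{U}
U'&=&V'+\omega'L-\frac{NB}{\gamma}\,a(r,0),\nn\\
H&=&V(\cosh\chi-1)+U .
\eea
The circular orbits are the critical points of $U$, and (\ref{eom}) implies that
\be\label{Hdot}
\dot H=N\sinh\chi\,\big[a(r,\chi)-a(r,0)\big].
\ee

We now show that $\partial_\chi a<0$ in every admissible state. From $\partial_\chi k_1=-k_0$ and $\partial_\chi k_2=wk_1$, we obtain
\bea\label{chider}
&&\partial_\chi P=-2yP,\qquad \partial_\chi p=2yp-2ws,\nn\\
&&\partial_\chi s=2ys-\langle Yx\rangle-w .
\eea
The first of these settles the case of a mirror. For $\rho<1$ we must also bound the change in $h$. Since $e_0=\gamma u-we_2$ and $-k\cdot u\ge k_1\sqrt{1+x^2}$, each ray has
\be
Y\ge\gamma\sqrt{1+x^2}-|wx|\ge(\sqrt2-1)|w| .
\ee
Hence $|w|\le2.5y$, and (\ref{adm}) gives $|\partial_\chi s|\le3.7y$ and $|\partial_\chi p|\le2.5y$.

By (\ref{adm}) and (\ref{xibound}), we have $Z\ge0.995$ and $|s|+|\xi|\le\rho/10$. At fixed $s$ and $p$, it follows that
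\be
|\partial_\xi\ln h|\le\frac{2(|s|+|\xi|)}{Z}+|\xi|\le0.31\rho .
\ee
Implicit differentiation of (\ref{trim}), together with (\ref{slope}), yields
\bea
\rho\,|\partial\xi/\partial s|&\le&1-\rho+(1+3\rho)\xi^2\le1.01,\nn\\
\rho\,|\partial\xi/\partial p|&\le&|\xi|\,[1-\rho+(1+\rho)\xi^2]\le0.026 .
\eea
Regarding $h$ as a function of $s$ and $p$ alone, we conclude that
\bea
|\partial_s\ln h|&\le&2|\xi|/Z+0.31\times1.01<0.37,\nn\\
|\partial_p\ln h|&\le&\xi^2/Z+0.31\times0.026<0.01 .
\eea
Therefore $|\partial_\chi\ln h|<1.4y$ and $\partial_\chi\ln a<-0.6y<0$.

Suppose that an orbit remains in a closed rectangle $r_1\le r\le r_2$, $|\chi|\le\chi_1$ of admissible states. By (\ref{Hdot}), $\dot H\le0$, with equality only at $\chi=0$. LaSalle's invariance principle \cite{lasalle} states that the limit set of a bounded orbit then lies in the largest invariant set on which $\dot H=0$. The limit set is also connected. Thus $\chi\to0$, and the limit points of $r$ form an interval on which $U'=0$.

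This interval must be a single point. Indeed, at each of its radii (\ref{eom}) gives $\dot\chi=(\partial_\chi a/\gamma)\chi+O(\chi^2)$. At late times, $|\chi|$ therefore decays exponentially, at a uniform rate, for as long as $r$ stays in the interval. Since $\dot r=O(\chi)$, the distance covered during one such stay is at most a constant times the initial value of $|\chi|$. This tends to zero, so the sail cannot keep crossing an interval of positive length. We have proved that {\it every trimmed orbit which remains in an admissible rectangle converges to a single circular orbit obeying} (\ref{law}). Hovering states are included as the case $\Omega=0$.

The final approach is described by the linearization of (\ref{eom}). Using $\dot t=\gamma/N$ at $\chi=0$, we find
\bea\label{osc}
&&\frac{d^2\delta r}{dt^2}+2\lambda\frac{d\,\delta r}{dt}+\Omega_0^2\,\delta r=0,\nn\\
&&\lambda=-\frac{N\partial_\chi a}{2\gamma^2}>0,\qquad\Omega_0^2=\frac{NU''}{\gamma B^2}.
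\eea
When $\Omega_r^2\equiv\Omega_0^2-\lambda^2$ is positive, the radius oscillates with frequency $\Omega_r$ and the eccentricity decays as $e^{-\lambda t}$.

In the Schwarzschild geometry, (\ref{balance}) can be written as
\be\label{D}
D\equiv\frac{M}{r^2}-r\Omega^2=\frac{K}{\gamma^2r^2}=\frac{Na}{\gamma^2}.
\ee
For a point source, $Y=1$ and $x=w$ for all $\chi$. Then $h$ is independent of $\chi$, so $\partial_\chi a=-2a$ and $\lambda=D$. In other words,
\be\label{free}
GM=\frac{4\pi^2r^3}{T^2}+c\lambda r^2 .
\ee
This identity has no relativistic corrections, and the luminosity, the reflectivity and the mass per area have all dropped out. The deviation from Kepler's third law is fixed by the rate at which the orbit circularizes. For the sail (\ref{values}), $1/\lambda\approx4$ years.

There is a counterpart of (\ref{free}) for a mirror facing a disk of unknown brightness profile. Equation (\ref{U}) and the definition of $K$, with $h=1$, give
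\bea
&&U'=\frac{M-K-L^2(r-3M)/r^2}{\gamma r^2\sqrt f},\nn\\
&&\beta\equiv\frac{frK'}{K}=z\Big(1-\frac{3M}{r}\Big)-f .
\eea
Substituting these into (\ref{osc}), and using (\ref{chider}), (\ref{D}) and $fw^2/\gamma^2=r^2\Omega^2$, we obtain
\be\label{freq}
\lambda=yD,\qquad\Omega_0^2=\Omega^2\Big(1-\frac{6M}{r}\Big)-\frac{\beta D}{r}.
\ee
Now write $z=(1+\zeta)y^2$, so that $1+\zeta=\bar\mu\,\overline{\mu^{-1}}$. The Cauchy-Schwarz inequality gives $\zeta\ge0$. If $\mu_0$ is the value of $\mu$ at the limb, then $\mu+\mu_0/\mu\le1+\mu_0$ on every ray. Averaging this and comparing arithmetic and geometric means gives the Kantorovich bound $4\mu_0(1+\zeta)\le(1+\mu_0)^2$. Eliminating $y$ from (\ref{freq}), we arrive at
\bea\label{freedisk}
\Omega_r^2+\lambda^2&=&\Omega^2\Big(1-\frac{6M}{r}\Big)+\frac{fD}{r}\nn\\
&&-\,(1+\zeta)\Big(1-\frac{3M}{r}\Big)\frac{\lambda^2}{rD},
\eea
where
\be
0\le\zeta\le\frac{(1-\mu_0)^2}{4\mu_0}\approx\frac{R^4}{16r^4}.
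\ee
Apart from $\zeta$, which is below $5\times10^{-6}$ at $0.05$ AU for any limb darkening, this relation involves only $M$ and the orbital quantities $r$, $\Omega$, $\Omega_r$ and $\lambda$.

For a mirror and a point source, we have $\zeta=0$ and $\lambda=D$, and (\ref{freedisk}) simplifies to
\be\label{peri}
\Omega_r^2=\Omega^2\Big(1-\frac{5GM}{c^2r}-\frac{r^2\Omega^2}{c^2}\Big).
\ee
Without the SRP, $r^3\Omega^2=GM$ and this is the usual geodesic result. With the SRP, the perihelion advance per orbit is approximately $\pi(6GM-\kappa)/c^2r$, in place of the value $6\pi GM/c^2r$ obtained in Ref.~\cite{KVbound}. At $0.05$ AU, however, the precession is dominated by the finite-disk term in (\ref{freq}).

That term also limits how far the SRP can magnify a perturbation. For $r>6M$ and $\beta>0$, the condition $\Omega_0^2>0$ for the radial stability of a mirror is equivalent to
\be\label{Tmax}
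T^2<\frac{4\pi^2r^3}{GM}\Big[1+\frac{1}{\beta}\Big(1-\frac{6GM}{c^2r}\Big)\Big].
\ee
This is the relativistic form, for arbitrary limb darkening, of the finite-disk instability studied in Refs.~\cite{MB,M26}. At $0.05$ AU with the Eddington profile, it requires $T<65.4$ days and caps $M/M_0$ at about $256$. Absorption changes $\beta$ only at order $s^2$. The $55.8$-day orbit above is therefore radially stable, whereas a sail retuned to a period of $70$ days would not be.

We now include the rotation of the sun, to linear order in its spin. If $J$ is its angular momentum, the only change in the metric is $\omega=2J/r^3$, so that $\Psi=f-r^2\Omega^2+4J\Omega/r$. The pressure $P$ is even under $\phi\to-\phi$ and is unchanged at this order. Equation (\ref{law}) becomes
\be\label{kerr}
r^3\Omega^2\Big(1-\frac{K}{rf}\Big)+2J\Omega\Big(1+\frac{2K}{rf}\Big)=M-K .
\ee
For a mirror, $K$ is the same in both directions of motion. Adding the reciprocals of the two roots gives the difference between the prograde and retrograde periods,
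\be\label{clock}
T_+-T_-=\frac{4\pi GJ}{c^2(GM-K)}\Big[1+\frac{2K}{c^2r-2GM}\Big].
\ee
For $K=0$ this is the gravitomagnetic clock effect \cite{CM}.

For $\rho<1$ there is a second contribution of the same order. Light from a rotating star carries angular momentum, which is known to modify the drag on small particles \cite{BLS,ML}. For a sail, it makes the trim depend on the direction of motion. Let $b_z$ be the axial angular momentum per unit energy of a ray, and let $\ell=\overline{b_z}$ at the position of the sail. To leading order in $1/c$ we have $k\cdot e_\phi=k_0b_z/r$, and the aberration in (\ref{moments}) is replaced by
\be\label{srot}
s=y\,(r\Omega-\ell/r).
\ee

To this order, $\ell$ can be computed in flat spacetime. Suppose that the surface rotates rigidly with angular velocity $\Omega_s$ and emits with an arbitrary smooth profile $I(\nu)$ in its own rest frame. The Doppler factor of a ray is $1+\Omega_sb_z$. Its fourth power multiplies the intensity, and by aberration its first power multiplies the emission cosine $\nu$. The intensity received is thus $I+\Omega_sb_z(4I+\nu\,dI/d\nu)$. In the equatorial plane $b_z=b\cos\varphi$, where $\varphi$ is the position angle on the disk. Averaging over $\varphi$ and using $b^2=R^2(1-\nu^2)$, we find
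\be
\ell=\frac{\Omega_sR^2}{2}\,\frac{\int_0^1(1-\nu^2)(4I+\nu\,dI/d\nu)\,\nu\,d\nu}{\int_0^1I\nu\,d\nu}.
\ee
An integration by parts turns the upper integral into $2\int_0^1I\nu\,d\nu$. Hence $\ell=\Omega_sR^2$ for every limb-darkening law.

By (\ref{C}) and (\ref{srot}), the part of $K$ that is odd in $\Omega$ is $2K_0Cy^2\ell\,\Omega$. Inserting this into (\ref{kerr}) and using $K_0y\approx\kappa$ gives, to order $1/c^2$,
\be\label{mimic}
T_+-T_-\approx\frac{4\pi}{c^2M_0}\Big[J+Cy\,\frac{\kappa}{G}\,\Omega_sR^2\Big].
\ee
The new term has the same sign as $J$. Since $C$ and $y$ are constant up to terms of order $R^2/r^2$, it can hardly be separated from frame dragging by changing the radius. It does, however, vanish for a perfect mirror.

For the sail (\ref{values}) and $\Omega_sR=2000$ m/s, the second term in brackets is $1.25\times10^{42}$ kg m$^2$/s, and it shifts each period by $\pm0.0082$ s. It is larger than the estimate $J\approx10^{42}$ kg m$^2$/s used in Ref.~\cite{KV}, and about $6.6$ times the helioseismic value $J\approx1.9\times10^{41}$ kg m$^2$/s \cite{pijpers}.

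The remaining effects follow from (\ref{law}) as well. If the sun has a charge $Q$ and there is a cosmological constant $\Lambda$, then $f=1-2M/r+Q^2/r^2-\Lambda r^2/3$ in Gaussian units, and $L_s$ stands for the Killing energy emitted per unit $t$. For a sail of charge $q$ and mass $m$, the Lorentz force adds $qQ/(mr^2\sqrt\Psi)$ to the right side of (\ref{law}). This gives the exact relation
\be\label{RN}
r^3\Omega^2\Big(1-\frac{K}{rf}\Big)=\frac{r^2f'}{2}-K-\frac{qQ}{m}\sqrt{f-r^2\Omega^2}.
\ee
For an oblate sun with quadrupole moment $J_2$, the weak-field lapse in the equatorial plane is $N\approx1-(M/r)(1+J_2R^2/2r^2)$. At a fixed radiation field, (\ref{law}) and (\ref{RN}) then give the leading shifts
\be\label{rest}
\frac{\Delta T}{T}\approx\frac{1}{2GM_0}\Big[-\frac{3GMJ_2R^2}{2r^2}+\frac{k_eqQ}{m}+\frac{c^2\Lambda r^3}{3}\Big],
\ee
where $k_e$ is the Coulomb constant. For a point source, the last two terms agree with Ref.~\cite{KV}. The first has the opposite sign to the one reported there: an oblate body attracts more strongly in its equatorial plane, which shortens the period.

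The table collects the results for the sail (\ref{values}). To allow a direct comparison, we keep the inputs of Ref.~\cite{KV}: $J=10^{42}$ kg m$^2$/s, $J_2=9\times10^{-6}$, $Q=77$ C, $q/m=50$ C/kg and $\Lambda=10^{-52}$ m$^{-2}$. The corresponding entries scale linearly with these inputs. In particular, the helioseismic value $J_2\approx2.2\times10^{-7}$ \cite{pijpers} reduces the oblateness entries by a factor of about $40$.

\begin{center}
{\footnotesize
\begin{tabular}{|l|c|c|c|}
\hline
 & Ref.~\cite{KV} & Point source & Solar disk\\
\hline\hline
Newtonian $T$ (days) & $70$ & $70$ & $55.8$\\
\hline\hline
\multicolumn{4}{|c|}{Change in period $\Delta T$ (s)}\\
\hline
Spacetime curvature & $0.6$ & $174$ & $88$\\
\hline
Frame dragging & $\pm0.01$ & $\pm0.010$ & $\pm0.0066$\\
\hline
Rotating light source & --- & $0$ & $\pm0.0082$\\
\hline
Oblateness & $105$ & $-104$ & $-53$\\
\hline
Net charge & $230$ & $232$ & $118$\\
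\hline
Cosmological const. & $10^{-17}$ & $8\times10^{-18}$ & $4\times10^{-18}$\\
\hline
\end{tabular}}
\end{center}

Spacetime curvature is thus among the largest of these corrections. Its size alone does not make it detectable, because at a single radius it is imitated by a relative error of $2\times10^{-7}$ in $\kappa$. Equations (\ref{free}), (\ref{freedisk}) and (\ref{peri}) remove the need to know $\kappa$, at the price of measuring the radial motion. Whether that can be done accurately enough depends on solar variability, the solar wind and attitude errors, which we have not modeled.

\end{document}
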